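# Dark-bright soliton pairs near the Manakov limit: classification and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary dark-bright soliton pairs of a homogeneous, repulsive two-component Bose-Einstein condensate are classified for all interaction coefficients close to the integrable Manakov limit. No bound on the soliton separation is assumed. There is exactly one antisymmetric pair. Asymmetric pairs exist precisely in a double wedge of the coupling plane, bounded by a curve of pitchfork bifurcations and by the line $g_{12}=1$. On that line there are none, so the transcritical bifurcation reported there numerically does not occur on the infinite domain. A characteristic equation with explicit coefficients is then derived for the symmetry-breaking mode. Along every ray leaving the Manakov point, except those tangent to the pitchfork curve, all nearby pairs are linearly unstable. This includes the pairs previously regarded as stable, which have an oscillatory instability caused by sound emission.

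## I. Introduction

Dark-bright (DB) solitons are among the basic nonlinear excitations of two-component Bose-Einstein condensates. They have been observed both singly and in bound groups [1–3]. When all interaction coefficients are equal, the mean-field equations reduce to the integrable Manakov system [4]. At each admissible chemical potential this system has a continuous family of stationary DB pairs, running from an antisymmetric state to a DB soliton far away from an empty dark soliton [5].

Away from this limit, the pairs have been studied variationally and numerically. References [6,7] varied the inter-species coefficient $g_{12}$ and found pitchfork bifurcations of asymmetric pairs from the antisymmetric one. Katsimiga, Kevrekidis, Prinari, Biondini and Schmelcher [8] then fixed $g_{12}=1$ and varied the intra-species coefficient $g_{22}$. They reported an antisymmetric and an asymmetric branch on both sides of $g_{22}=1$, exchanging stability in a transcritical bifurcation.

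Analytical results are available for neighboring problems. For focusing systems, Pelinovsky and Yang [9] discussed the extra zero mode of the Manakov limit and the instabilities caused by embedded modes of negative energy. Yagasaki and Yamazoe [10] applied Melnikov's method to pitchfork bifurcations of coupled solitary waves. Pelinovsky and Kevrekidis [11] showed that a single dark soliton in a weak localized potential is unstable at both maxima and minima of its effective potential. Their analysis continues the spectral problem through the origin (see also [12]), and it is the model for Sec. IV. Recently, orbital stability was proved for dark solitons with an empty second component, while waves with a nonzero bright part were left open [13].

In the present work we determine all DB pairs in a full neighborhood of the Manakov point, for any chemical potential $1/2<\mu<1$, and we compute their leading instability. The results confirm the real instability of the antisymmetric pair found in [8] for $g_{22}>1$. They correct the other two parts of that picture: there is no asymmetric branch at $g_{12}=1$, and the antisymmetric pair is also unstable for $g_{22}<1$. All results are analytical.

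Section II sets up the model. Section III classifies the pairs, Sec. IV treats their stability, and Sec. V gives conclusions and open problems.

## II. Model setup

We use the dimensionless equations of [8] on the whole line:

$$
\begin{aligned}
i\partial_tu_d+\tfrac12\partial_x^2u_d-(|u_d|^2+g_{12}|u_b|^2-1)u_d&=0,\\
i\partial_tu_b+\tfrac12\partial_x^2u_b-(g_{12}|u_d|^2+g_{22}|u_b|^2-\mu)u_b&=0.
\end{aligned}\tag{1}
$$

For a real stationary state $y=(u,v)$, put $p=u^2$, $q=v^2$ and $V=p+q-1$. Then

$$
u''=2(p-1+g_{12}q)u,\qquad v''=[a^2+2g_{12}(p-1)+2g_{22}q]v,\tag{2}
$$

where $a^2=2(g_{12}-\mu)$. A **pair** is a solution of (2) such that $y\to(1,0)$ as $x\to\pm\infty$, $v\not\equiv0$, and $u$ has exactly two zeros. Pairs are counted up to translation and the sign of $v$. A pair is *antisymmetric* if $u$ is even and $v$ is odd about some point, and *asymmetric* otherwise.

As independent parameters we take $a$ and

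$$
\alpha=g_{12}-1,\qquad \gamma=1+g_{22}-2g_{12},
$$

and we set $\epsilon=|\alpha|+|\gamma|$. Throughout, $a$ lies in a compact subset of $(0,1)$ and all constants are uniform in $a$. The results therefore also apply at fixed $\mu\in(1/2,1)$. We write $A\asymp B$ if $A/B$ lies between positive constants.

Equations (2) are the critical point equations of the energy

$$
E=\tfrac12\int\left(u'^2+v'^2+V^2+a^2q\right)dx+\int P\,dx,\qquad P=\alpha Vq+\tfrac12\gamma q^2 .\tag{3}
$$

They have the first integral $H=u'^2+v'^2-V^2-a^2q-2P$. Define also

$$
W=uv'-vu',\qquad G=u'^2-(p-1)^2-g_{12}pq,\qquad K=W^2+\frac{a^2}{g_{12}}G .
$$

From (2) we get $W'=uv[a^2+2\alpha V+2\gamma q]$ and $G'=-g_{12}(pq'-qp')$. Since $2uvW=pq'-qp'$, this gives the exact identity

$$
K'=2(pq'-qp')(\alpha V+\gamma q).\tag{4}
$$

At $\epsilon=0$, $K$ is the classical second integral of the Garnier system [14].

The states $(\pm1,0)$ are saddles of (2), with exponents $\pm2$ and $\pm a$. Both $H$ and $K$ vanish there. We use the stable manifold theorem freely, including its holomorphic dependence on parameters.

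## III. Bifurcations of bound antisymmetric and asymmetric dark-bright pairs

### A. The Manakov family

Let

$$
b=1-a^2,\quad S=\operatorname{sech}ax,\quad k=a\tanh ax,\quad X=k'=a^2S^2,\quad T=\tanh(x-s),
$$

$$
z=\frac{T}{1-kT},\qquad \varrho=\frac{b(1-T^2)}{(1-kT)^2}.
$$

The pairs of [5,8] at $\epsilon=0$ can be written as

$$
y_s=\left(\frac{bkz-a^2}{a},\; bSz\right),\qquad s\in\mathbb R.\tag{5}
$$

The pair $y_0$ is antisymmetric, and $y_{-s}$ is the mirror image of $y_s$. For large $s$, $y_s$ consists of a DB soliton near $x=0$ and a dark soliton near $x=s$. All explicit calculations below follow from

$$
\begin{gathered}
k^2+X=a^2,\qquad X'=-2kX,\qquad z'=1+2kz-bz^2,\\
\varrho=b(z'-Xz^2)=-b\,\partial_sz,\qquad \varrho'=2(k-bz)\varrho,\\
V=-bz'=-\varrho-a^2q/b .
\end{gathered}\tag{6}
$$

For instance, $(Xz)'=X(1-bz^2)$ gives $N_b=\int q\,dx=2b/a$.

Put $\eta=e^{-2s}$, so that $T=(\eta e^{2x}-1)/(\eta e^{2x}+1)$. Then $(y_s,y_s')$ is an analytic function of $(\eta e^{2x},e^{ax})$ whose derivative at the origin has rank two. It therefore parametrizes the local unstable manifold of $(1,0)$. The value $\eta=0$ gives the single DB soliton. For $\eta<0$ the function $1/z$ has a zero, and the orbit is unbounded. Hence, up to symmetries, **every bounded nonconstant Manakov orbit leaving a saddle is a pair $y_s$, the DB soliton, or the dark soliton $(\tanh x,0)$.**

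### B. The effective potential

Let $U(s)=\int P(y_s)\,dx$ and $F_n(s)=\int S^{2n}\varrho\,dx$. By (6),

$$
\begin{aligned}
[X^2(bz^3+kz^2+2z)]'&=X^2(3-3b^2z^4-\varrho/b),\\
[X\varrho(bz+k)]'&=X\varrho(b+X-3b^2z^2).
\end{aligned}
$$

We integrate these identities and use $q=b^2Xz^2/a^2$ to obtain

$$
\int q^2dx=\frac{4b^2}{3a}-\frac b3F_2,\qquad \int q\varrho\,dx=\frac{bF_1+a^2F_2}{3}.
$$

The last line of (6) then gives $\int Vq\,dx=-4ab/3-bF_1/3$, and so

$$
U(s)=\text{const}-\frac b6\left[2\alpha F_1(s)+\gamma F_2(s)\right].\tag{7}
$$

The nonzero critical points of $U$ are thus governed by the ratio $r=F_2'/F_1'$. To state its properties, let

$$
\Lambda_n(s)=\int_0^se^{2(x-s)-2nax}\,dx,\qquad n=1,2.
$$

For $s\ge1$ we have $\Lambda_1\asymp e^{-2as}$ and $e^{-2s}+e^{-2nas}\le C\Lambda_n$.

**Lemma 1.** *The functions $F_n'/\sinh2s$ are smooth negative functions of $\zeta=\cosh2s\ge1$. The ratio $r$ satisfies $0<r<2$ and $dr/d\zeta<0$. For $s\ge1$,*

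$$
-F_n'\asymp\Lambda_n,\qquad r'/r\le-c<0 .
$$

*In particular, $r$ decreases from $r_0=r(0)$ to zero as $s$ goes from $0$ to $\infty$.*

*Proof.* The variable $\sigma=x-\operatorname{artanh}k$ is odd in $x$. It satisfies $\sigma'=b/(1-k^2)$ and $\varrho\,dx=\operatorname{sech}^2(\sigma-s)\,d\sigma$. Write $S^2=f(\sigma)$. Then $f$ is even and decreases on $\sigma>0$, with $f\asymp-f'\asymp e^{-2a\sigma}$ for $\sigma\ge1/2$.

Differentiating $F_n=\int f^n\operatorname{sech}^2(\sigma-s)\,d\sigma$ and folding the integral onto $\sigma>0$ gives

$$
-F_n'(s)=4\sinh2s\int_0^\infty\frac{-(f^n)'(\sigma)\,\sinh2\sigma}{(\cosh2\sigma+\zeta)^2}\,d\sigma .\tag{8}
$$

This proves the first assertion. For $s\ge1$, the integrand with its prefactor is $\asymp e^{-2na\sigma-2|\sigma-s|}$ on $\sigma\ge1/2$, and is at most of this order on $\sigma<1/2$. Hence $-F_n'\asymp\Lambda_n$.

Let $\langle\cdot\rangle$ be the mean with respect to the probability measure $\pi$ proportional to the integrand of (8) with $n=1$. Then $r=2\langle f\rangle\in(0,2)$. With $B=\zeta/(\zeta+\cosh2\sigma)$,

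$$
\frac{d\log r}{d\log\zeta}=-\frac{2}{\langle f\rangle}\iint_{\sigma<\sigma'}[f(\sigma)-f(\sigma')][B(\sigma)-B(\sigma')]\,d\pi(\sigma)\,d\pi(\sigma').
$$

This is negative because $f$ and $B$ both decrease.

For $s\ge1$, keep only the region $\sigma<s$, $\sigma'>s+1$. There $f(\sigma)-f(\sigma')\ge cf(\sigma)$ and $B(\sigma)-B(\sigma')\ge c$. The bounds on the integrand of (8) give $\int_0^sf\,d\pi\ge c\langle f\rangle$ and $\pi(s+1,\infty)\ge c$. Hence $r'/r\le-c$. ∎

### C. Classification

**Theorem 1.** *There are $\epsilon_0>0$ and a smooth function*

$$
\alpha_*(\gamma)=-\tfrac12r_0\gamma+O(\gamma^2)
$$

*such that the following holds for $0<\epsilon<\epsilon_0$.*

1. *There is exactly one antisymmetric pair.*
2. *If $\alpha$ lies strictly between $0$ and $\alpha_*(\gamma)$, there are exactly two asymmetric pairs, which are mirror images. They merge with the antisymmetric pair as $\alpha\to\alpha_*$, and their separation diverges as $\alpha\to0$ at fixed $\gamma$.*
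3. *Otherwise there is no asymmetric pair.*

*In particular, for $g_{12}=1$ and $0<|g_{22}-1|<\epsilon_0$, the antisymmetric pair is the only pair.*

First-order perturbation theory is not enough to prove this. The force $U'(s)$ is exponentially small at large $s$, where higher-order terms could create further pairs. Step 2 excludes this by controlling the *relative* error uniformly in $s$.

**Step 1: bounded separation.** At $\epsilon=0$, the Hessian of $E$ at $y_s$ is Fredholm of index zero. Its kernel is spanned by $y_s'$ and $\partial_sy_s$, because the linearized equation has only two independent solutions that decay at $-\infty$.

The Lyapunov-Schmidt reduction for a nondegenerate critical manifold [15, Ch. 2] therefore applies on any bounded interval of $s$. It gives a smooth family $Y_s=y_s+O(\epsilon)$. The solutions of (2) near this part of the Manakov family are exactly the translates of those $Y_s$ for which $s$ is a critical point of

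$$
\mathcal E(s)=E[Y_s]=\text{const}+U(s)+O(\epsilon^2).\tag{9}
$$

These expansions may be differentiated in $s$. The correction $Y_s-y_s$ can be measured in $H^2$ with weight $e^{3a|x|/4}$.

By reflection symmetry $\mathcal E$ is even, and $Y_0$ is an antisymmetric pair. From (7) and Lemma 1,

$$
\mathcal E'(s)=-\frac b6F_1'(s)\,\Phi(\zeta),\qquad \Phi=2\alpha+\gamma r+O(\epsilon^2),\tag{10}
$$

where the error is bounded in $C^1$ as a function of $\zeta$. Asymmetric pairs correspond to zeros of $\Phi$ with $\zeta>1$. If $\Phi$ has any zero, then $|\alpha|\le C|\gamma|$, so $\Phi/\gamma$ is strictly decreasing. The implicit function theorem applied to $\Phi(1)=0$ defines $\alpha_*(\gamma)$.

**Step 2: large separation.** We construct solutions with a single break, in the spirit of Lin's method [16], and measure the break with (4). In this step $\alpha$ and $\gamma$ range over a small complex polydisc.

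*The single soliton.* At $\epsilon=0$, the unstable manifold of $(1,0)$ meets the plane $\{u=v'=0\}$ at the center of the DB soliton. The intersection is transversal. Otherwise the linearized equation would have a solution of parity (odd, even) decaying at both ends. But $\partial_\eta y$ is unbounded at $\eta=0$, so the only decaying solution is $y'$, which has the opposite parity.

The DB soliton therefore persists as a holomorphic family $\bar y$, with $\bar u$ odd and $\bar v$ even about a fixed center. We label the neighboring orbits $y$ of the unstable manifold holomorphically by a small parameter $\eta$. We do so in such a way that $\eta=0$ gives $\bar y$ and $\epsilon=0$ gives (5). For $x\le0$, the difference $y-\bar y$ and its derivative are $O(|\eta|e^{-c|x|})$.

*The left half.* For $x\ge0$ put $w=e^{ax}v$ and $\Psi=(u,u',w,w')$. Then

$$
\begin{aligned}
u''&=2(p-1+g_{12}e^{-2ax}w^2)u,\\
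w''&=2aw'+2[g_{12}(p-1)+g_{22}e^{-2ax}w^2]w .
\end{aligned}\tag{11}
$$

The solution $\bar\Psi$ corresponding to $\bar y$ converges exponentially to a point $(-1,0,w_\infty,0)$. The limiting Jacobian $A$ is block triangular, with the simple eigenvalues $-2,0,2a,2$ for all $\alpha,\gamma$. Thus $\|e^{Ax}\|\le Ce^{2x}$ for $x\ge0$.

The difference $\Delta=\Psi-\bar\Psi$ satisfies

$$
\Delta'=[A+O(e^{-cx}+|\Delta|)]\Delta,\qquad |\Delta(0)|\le C|\eta| .
$$

Gronwall's inequality and a continuity argument give

$$
|\Delta(x)|\le C|\eta|e^{2x}\quad\text{as long as}\quad|\eta|e^{2x}\le e^{-2R},\tag{12}
$$

for a large fixed $R$. By the Schwarz lemma in $(\alpha,\gamma)$, $\Psi$ differs from its explicit Manakov value by $O(\epsilon)$ on this range.

Now take $\eta=e^{-2s}$, with $\operatorname{Re}s$ large and $|\operatorname{Im}s|$ small. On the interval $[\operatorname{Re}s-R,\operatorname{Re}s+1]$, which has fixed length, the Manakov value of $\Psi$ is uniformly bounded. Its component $w$ has a uniformly simple zero at $x=s$.

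After shrinking the polydisc, continuous dependence in (11) extends (12) to this interval. It also gives a zero $x_0=s+O(\epsilon)$ of $v$, holomorphic in all parameters. At this zero,

$$
(u,u')\approx(-a,b),\qquad \kappa:=v'(x_0),\qquad|\kappa|\asymp e^{-a\operatorname{Re}s}.
$$

*The right half.* Substituting $v=\kappa\varphi$ in (2) gives a system for $(u,\varphi)$ that is regular in $\kappa^2$. At $\kappa=\epsilon=0$ its stable manifold contains

$$
u=\tanh(\xi-\operatorname{artanh}a),\qquad \varphi=b^{-1}(u+a)e^{-a\xi},\qquad \xi=x-x_0 .
$$

Near this orbit the manifold is parametrized by translation and by the amplitude of $\varphi$. Since the zero of $\varphi$ is simple, the manifold meets the plane $\{\varphi=0,\varphi'=1\}$ transversally.

Hence there is a unique nearby solution on $\xi\ge0$ that tends to $(1,0)$ and has $v(x_0)=0$ and $v'(x_0)=\kappa$. It is holomorphic in the parameters and decays exponentially, uniformly in them. At $\epsilon=0$ the two halves together form $y_s$.

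*The matching condition.* Define

$$
I_1=\int(pq'-qp')V\,dx,\qquad I_2=\int(pq'-qp')\,q\,dx,
$$

where the integrals run over both halves. At a point where $H=v=0$, we have $u'^2=(p-1)^2-v'^2$ and $K=v'^2(p-a^2/g_{12})$. Integrating (4) therefore gives

$$
\kappa^2\left[u(x_0-)^2-u(x_0+)^2\right]=2(\alpha I_1+\gamma I_2).
$$

On both sides $u\approx-a$ and $u'\approx b$. So, for real parameters, the halves join to a pair if and only if

$$
\alpha I_1+\gamma I_2=0.\tag{13}
$$

*The Manakov values $I_n^0$.* From (6) we get $W=-abS(1+kz)$ and

$$
b\,\partial_sy_s=(a^2u'-vW,\;uW)-y_s' .
$$

Take the scalar product with $\nabla P$ and integrate. The term $\int qp'\,dx$ vanishes, because $\int G'\,dx=0$. What remains is $bU'=\alpha I_1^0+\gamma I_2^0$. Comparison with (7) gives

$$
I_1^0=-\tfrac13b^2F_1',\qquad I_2^0=-\tfrac16b^2F_2' .\tag{14}
$$

*The uniform estimate.* Let $J_n(y)$ be the integrand of $I_n$. By parity, $\int_{\mathbb R}J_n(\bar y)\,dx=0$, so we may subtract this integral from $I_n$. For $x\ge0$, $J_n$ equals $e^{-2nax}$ times a polynomial in $\Psi$ and $e^{-2ax}$. The contributions are as follows.

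- The region $x\le0$ gives $O(e^{-2\operatorname{Re}s})$.
- The region $0\le x\le\operatorname{Re}s$ gives $O(\Lambda_n(\operatorname{Re}s))$, by (12).
- The rest of the left half, the right half and the tail of $\bar y$ give $O(e^{-2na\operatorname{Re}s})$.

Thus the holomorphic function $I_n(s,\alpha,\gamma)$ is bounded by $C\Lambda_n(\operatorname{Re}s)$. Cauchy's estimates yield, for real $s\ge s_0$ with $s_0$ large and fixed,

$$
|I_n-I_n^0|+|\partial_s(I_n-I_n^0)|\le C\epsilon\Lambda_n(s),\qquad|\partial_sI_n^0|\le C\Lambda_n(s).
$$

By (14) and Lemma 1, $I_n^0\asymp\Lambda_n$. Hence $I_1$ and $I_2$ are positive for small real $\alpha,\gamma$. The ratio $\rho=2I_2/I_1$ satisfies

$$
\rho=r\,[1+O(\epsilon)],\qquad \rho'/\rho=r'/r+O(\epsilon)<0,\tag{15}
$$

uniformly for $s\ge s_0$. So $\rho$ decreases strictly to zero, and (13) becomes $2\alpha+\gamma\rho(s)=0$.

**Step 3: there are no other pairs.** The maximum principle gives $p\le1$ and $q\le\mu/g_{22}$ for every pair. Consider a sequence of pairs with $\epsilon\to0$. We pass to subsequences as needed, and fix small balls around the two saddles.

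The first exit points from the ball around $(1,0)$ converge to a point on a bounded Manakov orbit leaving that saddle. By Sec. III A, the pairs follow $y_s$, a DB soliton or a dark soliton, and then come arbitrarily close to a saddle. If they leave its ball again, the time spent inside diverges, and the same alternative applies to the next excursion.

Each excursion contains a sign change of $u$, and $y_s$ contains two. This leaves three cases.

(a) *One excursion, of type $y_s$.* The tails lie on the local invariant manifolds, so the convergence holds in $H^2$. These pairs are those of Step 1.

(b) *Two dark excursions.* Then $\sup|v|\to0$. Normalize $v$ at a maximum of $|v|$ and pass to the limit. This gives a bounded nonzero solution of $\varphi''=a^2\varphi$, or of $\varphi''=(a^2-2\operatorname{sech}^2x)\varphi$. Neither exists, because the spectrum of $-\partial_x^2-2\operatorname{sech}^2x$ is $\{-1\}\cup[0,\infty)$.

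(c) *Two excursions, at least one of DB type.* After a reflection the first is of DB type. The pair is then one of the orbits of Step 2, with $\eta\to0$ and $\eta\ne0$.

Suppose $\eta<0$, and consider the end point of the range (12). There $u$ tends to $-(\coth R+a)/(1+a\coth R)<-1$, which contradicts $p\le1$.

So $\eta>0$, and the second excursion is dark. There is no third excursion, so the orbit beyond $x_0$ lies on the stable manifold. By uniqueness it is the right half constructed in Step 2.

Consequently there is $s_1\ge s_0$ with the following property. For small $\epsilon$, every pair is, up to reflection, either a solution from Step 1 with $|s|\le s_1$ or a solution from Step 2.

**Step 4: counting.** If $\gamma=0$, neither (10) nor (13) gives an asymmetric pair. For $\gamma\ne0$, put $\beta=-2\alpha/\gamma$.

Suppose $\beta\le r(s_1)/2$. Then $\Phi$ has no zero with $|s|\le s_1$. By (15), the equation $\rho(s)=\beta$ has exactly one root if $\beta>0$, and none if $\beta\le0$. The root tends to infinity as $\beta\downarrow0$.

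Suppose $\beta>r(s_1)/2$. Then the roots of $\rho(s)=\beta$ are bounded independently of $\epsilon$. All pairs are therefore covered by Step 1 on a larger fixed interval, at whose end $\Phi/\gamma<0$. There is exactly one zero with $\zeta>1$ if $\Phi(1)/\gamma>0$, and none otherwise. This inequality says that $\alpha$ lies on the same side of $\alpha_*(\gamma)$ as $0$. The zero tends to $\zeta=1$ as $\alpha\to\alpha_*$. This proves Theorem 1. ∎

On the line $g_{12}=1$, the bifurcation diagram near $g_{22}=1$ thus consists of the antisymmetric branch, crossed by the family (5) exactly at $g_{22}=1$. The continuation in [8] runs along the edge of the wedge on which the asymmetric pairs have separated to infinity.

## IV. Stability analysis of the dark-bright pairs

Let $Y=(u,v)$ be a pair, and let $fe^{\lambda t}$ and $he^{\lambda t}$ be the perturbations of the real and imaginary parts. The Bogolyubov-de Gennes problem is

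$$
\mathcal L_\lambda(f,h):=(L_+f+\lambda h,\;-L_-h+\lambda f)=0,\tag{16}
$$

where

$$
L_-=-\tfrac12\partial_x^2+\operatorname{diag}(p+g_{12}q-1,\;g_{12}p+g_{22}q-\mu),\qquad
L_+=L_-+2\begin{pmatrix}p&g_{12}uv\\g_{12}uv&g_{22}q\end{pmatrix}.
$$

The Hessian of $E$ is $2L_+$. The sound waves of the background fill the whole imaginary $\lambda$ axis with continuous spectrum.

**Theorem 2.** *Fix a ray $(\alpha,\gamma)=\epsilon(\hat\alpha,\hat\gamma)$ with $2\hat\alpha+r_0\hat\gamma\ne0$. For all sufficiently small $\epsilon>0$, every pair is linearly unstable.*

*More precisely, each pair is $O(\epsilon)$-close to some $y_s$ with $U'(s)=0$ and $U''(s)\ne0$. Put*

$$
\lambda_0^2=\frac{(1+a)^2}{4(1+a^2)}\,U''(s).
$$

*If $U''(s)>0$, then (16) has a real eigenvalue $\lambda=|\lambda_0|+O(\epsilon)$. If $U''(s)<0$, it has the complex eigenvalues*

$$
\lambda=\pm i|\lambda_0|+\frac{(1-a)^2}{4(1+a^2)}|\lambda_0|^2+O(\epsilon^{3/2}).\tag{17}
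$$

*The sign of $U''$ is that of $2\alpha+r_0\gamma$ for the antisymmetric pair, and that of $-\gamma$ for the asymmetric pairs.*

*Proof.* Along the ray, $\beta$ is constant (or $\gamma=0$). By Step 4, the separations stay bounded. Equation (10) and Lemma 1 then give the statements about $s$ and the signs. It remains to find the eigenvalues. Put $\tau=\sqrt\epsilon$ and consider $|\lambda|\asymp\tau$.

*Outgoing waves.* Let $\nu=\lambda+O(\lambda^3)$ be the analytic root of $\nu^2(1-\nu^2/4)=\lambda^2$. It is odd with real Taylor coefficients, so $\operatorname{Re}\nu$ has the sign of $\operatorname{Re}\lambda$. Let $\chi_\pm$ be smooth cutoffs to the two ends of the line, and define

$$
\Theta_\pm(\lambda)=\chi_\pm e^{-\nu|x|}\left(\Big(\frac{-\lambda}{2-\nu^2/2},0\Big),\,(1,0)\right).
$$

For large $|x|$ these solve the limiting form of (16).

Let $H_w^2$ and $L_w^2$ carry the weight $e^{a|x|/2}$. Let $\mathcal X=H^2_w\oplus\operatorname{span}\Theta_\pm(\lambda)$, identified with $H_w^2\oplus\mathbb C^2$. Then $\mathcal L_\lambda:\mathcal X\to L_w^2$ is holomorphic near $\lambda=0$.

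This operator is Fredholm of index zero. Indeed, at $\lambda=0$ the first entry of $L_-$ has index $-2$ on $H_w^2$, the other blocks have index zero, and two dimensions have been added. If $\operatorname{Re}\lambda>0$, a nonzero element of the kernel decays and is a true eigenfunction.

From now on $\langle\cdot,\cdot\rangle$ is the integral of the dot product, without conjugation. The form $\mathcal B(Z,\tilde Z)=\langle Z,\mathcal L_\lambda\tilde Z\rangle$ is symmetric on $\mathcal X$, since the outgoing parts at each end have zero Wronskian.

*Reduction to a matrix.* At $\lambda=\epsilon=0$ the kernel has dimension four. It is spanned by $f=y_s'$, $f=\partial_sy_s$, $h=(0,v)$ and $h=(u,0)$. By symmetry of $\mathcal B$, the range is the annihilator of the kernel. Choose compactly supported $\psi_1,\dots,\psi_4$ dual to a basis of the kernel.

Suppose $A_1,\dots,A_4\in\mathcal X$ are close to that basis, with residuals $\mathcal R_j=\mathcal L_\lambda A_j$. There are unique corrections $D_j=O(\|\mathcal R_j\|)$ such that

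$$
\langle D_j,\psi_i\rangle=0\ \text{ for all } i,\qquad \mathcal L_\lambda(A_j+D_j)\in\operatorname{span}\{\psi_i\}.
$$

The operator $\mathcal L_\lambda$ has a kernel exactly when the symmetric matrix $M_{ij}=\mathcal B(A_i+D_i,A_j+D_j)$ is singular. Since $\mathcal B(D_i,A_j+D_j)=0$,

$$
M_{ij}=\langle A_i,\mathcal R_j\rangle+O(\|\mathcal R_i\|\,\|\mathcal R_j\|).\tag{18}
$$

*Explicit modes.* At $\epsilon=0$ we have $\partial_sy_s=-\varrho\,(k/a,S)$ and $L_-=\operatorname{diag}(\ell,\ell+a^2/2)$, with $\ell=-\frac12\partial_x^2-bz'$. Define

$$
h_0=\left(\frac{k-Xz}{a},\;S(1+kz)\right),\qquad h_2=\left(\frac{bz}{a},\;xv\right).
$$

Substitution using (6) gives

$$
L_-h_0=\partial_sy_s,\qquad L_-h_2=-y_s',\qquad \partial_sy_s\cdot h_0=-y_s'\cdot h_0=-\varrho .
$$

We have $\int\varrho\,dx=2$ and $z\to\pm1/(1-a)$ as $x\to\pm\infty$. Integrating by parts in the last product below, we find

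$$
\langle\partial_sy_s,h_0\rangle=\langle-y_s',h_0\rangle=\langle\partial_sy_s,h_2\rangle=-2,\qquad
\langle-y_s',h_2\rangle=-\frac{(1+a)^2}{a}.
$$

To separate the relative motion from the translation, put

$$
\phi_2=-Y',\qquad \phi_1=\partial_sY_s-\frac{2a}{(1+a)^2}\phi_2,\qquad h_1=h_0-\frac{2a}{(1+a)^2}h_2 .
$$

For $i,j\in\{1,2\}$, let $m_{ij}$ be the value of $\langle\phi_i,h_j\rangle$ at $\epsilon=0$. Let $(\pm\theta_j,0)$ be the limits of $h_j$ at $\pm\infty$. Then

$$
m_{11}=-\frac{2(1+a^2)}{(1+a)^2},\qquad m_{12}=m_{21}=0,\qquad m_{22}=-\frac{(1+a)^2}{a},\qquad \theta_1=-\frac{1-a}{1+a}.\tag{19}
$$

Moreover $L_+\phi_2=0$, and (9) gives $\langle\phi_1,L_+\phi_1\rangle=\frac12U''(s)+O(\epsilon^2)$.

Finally, let $\phi_3=\partial_\mu y_s$ within the Manakov family. At $\epsilon=0$ it satisfies $L_+\phi_3=(0,v)$ and

$$
\langle(0,v),\phi_3\rangle=\tfrac12\partial_\mu N_b=(1+a^2)/a^3 .
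$$

We now choose

$$
A_j=(\phi_j,\lambda h_j)\ \ (j=1,2),\qquad A_3=(-\lambda\phi_3,(0,v)),\qquad A_4=(0,(u,0)).
$$

In each of these, the constant tails, which are multiples of $\Theta_\pm(0)$, are replaced by the same multiples of $\Theta_\pm(\lambda)$. Then $\mathcal R_1,\mathcal R_2,\mathcal R_3=O(\tau^2)$ and $\mathcal R_4=O(\tau)$.

*The matrix entries.* Let $i,j\in\{1,2\}$ and expand $\langle A_i,\mathcal R_j\rangle$ in $\lambda$. The constant term is $\langle\phi_i,L_+\phi_j\rangle$. The linear term vanishes identically, because $\mathcal L_0$ is block diagonal. At $\epsilon=0$ the quadratic coefficient is $m_{ij}$.

Let $\tilde h_j$ be the $\lambda^2$ coefficient in the $h$ part of $A_j$. It equals $(-\theta_jx,0)$ for large $|x|$. By Green's formula, the cubic coefficient at $\epsilon=0$ is

$$
\langle\phi_i,\tilde h_j\rangle-\langle h_i,L_-\tilde h_j\rangle
=\tfrac12\left[h_i\cdot\tilde h_j'-h_i'\cdot\tilde h_j\right]_{-\infty}^{\infty}=-\theta_i\theta_j .
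$$

Therefore

$$
M_{ij}=\langle\phi_i,L_+\phi_j\rangle+m_{ij}\lambda^2-\theta_i\theta_j\lambda^3+O(\tau^4).\tag{20}
$$

The remaining entries are, for $j=1,2$,

$$
\begin{gathered}
M_{33}=-\frac{1+a^2}{a^3}\lambda^2+O(\tau^3),\qquad M_{44}=-\lambda+O(\tau^2),\\
M_{34}=O(\tau^2),\qquad M_{j3}=O(\tau^3),\qquad M_{j4}=O(\tau^3).
\end{gathered}
$$

The estimates for $M_{33}$, $M_{34}$ and $M_{j3}$ follow from (18) and $\mathcal R_3=(O(\lambda\epsilon),-\lambda^2\phi_3)$. For the other two we use Green's formula in the form $-\langle(u,0),L_-h\rangle=\frac12[(u,0)\cdot h']_{-\infty}^\infty$. The $\lambda$ coefficient of $M_{44}$ comes from an $h$ equal to $(-|x|,0)$ at infinity, and is $-1$. The $\lambda^2$ coefficient of $M_{j4}$ comes from $h=\tilde h_j$, and is $0$.

*The characteristic equation.* Consider the block of $M$ with indices $2,3,4$, and multiply it on both sides by $\operatorname{diag}(\tau^{-1},\tau^{-1},\tau^{-1/2})$. The result is an invertible diagonal matrix up to $o(1)$. The inverse of the block is therefore $O(\tau^{-2})$.

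The entries coupling this block to index 1 are $O(\tau^3)$, since $m_{12}=0$. Eliminating the block changes $M_{11}$ only by $O(\tau^4)$. By (19) and (20), $\det M=0$ is equivalent to

$$
2(1+a^2)\lambda^2+(1-a)^2\lambda^3=\tfrac12(1+a)^2U''(s)+O(\epsilon^2),\tag{21}
$$

with a remainder that is holomorphic in $\lambda$. Rouché's theorem gives exactly one root near each of $\pm\lambda_0$, namely

$$
\lambda=\pm\lambda_0-\frac{(1-a)^2}{4(1+a^2)}\lambda_0^2+O(\epsilon^{3/2}).
$$

If $U''>0$, the root near $|\lambda_0|$ is positive; it is real by uniqueness and conjugation symmetry. If $U''<0$, both roots have the positive real part stated in (17). In each case these roots are eigenvalues. ∎

The cubic term in (21) describes radiation. Because $\theta_1\ne0$, the relative motion of the solitons changes the total phase jump of the background and so emits sound. The mode has negative mass, $m_{11}<0$, and the emission amplifies it. This is the mechanism of [11], acting here without an external potential.

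On the line $g_{12}=1$ studied in [8],

$$
U''(0)=\frac b6|F_2''(0)|\,(g_{22}-1).
$$

The antisymmetric pair thus has a real instability of order $(g_{22}-1)^{1/2}$ for $g_{22}>1$. For $g_{22}<1$ it has an oscillatory instability with growth rate of order $1-g_{22}$. At $\mu=0.7$, the value used in [8], this rate is to leading order about $0.008$ times the squared frequency of the mode.

The constants are rational when $a=1/2$. With $\xi=\tanh(x/2)$ one has $\omega:=\tanh\sigma=(3\xi-\xi^3)/2$, and

$$
F_n''(0)=\int_{-1}^1(1-\xi^2)^n(6\omega^2-2)\,d\omega .
$$

This gives $F_1''(0)=-288/385$, $F_2''(0)=-5184/5005$ and $r_0=18/13$. On the line $g_{12}=1$ it gives $\lambda_0^2=\frac{1458}{25025}(g_{22}-1)$, and the growth rate in (17) is $|\lambda_0|^2/20$.

## V. Conclusions and future challenges

We have classified all stationary DB pairs near the Manakov limit. The antisymmetric pair is unique. Asymmetric pairs exist only between a pitchfork curve and the line $g_{12}=1$. Along every ray not tangent to that curve, all pairs sufficiently close to the Manakov point are linearly unstable, with the rates given by (21). What changes at $g_{22}=1$ on the line $g_{12}=1$ is the type of instability, from oscillatory to real.

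If the weak oscillatory growth is disregarded, the pitchfork is subcritical for $\gamma<0$ and supercritical for $\gamma>0$. This matches the types found in [6,7] at $g_{22}=0.95$, for $g_{12}=1.18$ and $g_{12}=0.81$ respectively. Our threshold $\epsilon_0$ is not explicit, so the theorems make no assertion at those particular couplings, or at the finite values of $g_{22}-1$ simulated in [8]. They do exclude, on the infinite line, an asymmetric branch passing through $g_{22}=1$ at $g_{12}=1$.

We have not repeated the computations of [8] and can only suggest what they detected. At large $s$ the force $U'$ is exponentially small, while $U''$ has the sign opposite to $U''(0)$. A widely separated profile could therefore satisfy a numerical tolerance and display the reversed stability pattern. A finite box also discretizes the sound spectrum, which can hide the instability (17).

Several questions remain open. One is whether the line $g_{12}=1$ carries no asymmetric pairs for larger $|g_{22}-1|$ as well; the exact identity (4) remains available there. Another is to extend Theorem 2 uniformly up to the two edges of the wedge. A third is the nonlinear development of the oscillatory instability, in particular whether it always ends in the splitting of the pair.

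## References

[1] C. Becker *et al.*, Nat. Phys. **4**, 496 (2008).

[2] D. Yan *et al.*, Phys. Rev. A **84**, 053630 (2011).

[3] P. G. Kevrekidis and D. J. Frantzeskakis, Rev. Phys. **1**, 140 (2016).

[4] S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

[5] A. P. Sheppard and Yu. S. Kivshar, Phys. Rev. E **55**, 4773 (1997).

[6] G. C. Katsimiga, J. Stockhofe, P. G. Kevrekidis, and P. Schmelcher, Phys. Rev. A **95**, 013621 (2017).

[7] G. C. Katsimiga, J. Stockhofe, P. G. Kevrekidis, and P. Schmelcher, Appl. Sci. **7**, 388 (2017).

[8] G. C. Katsimiga, P. G. Kevrekidis, B. Prinari, G. Biondini, and P. Schmelcher, Phys. Rev. A **97**, 043623 (2018); arXiv:1802.06230.

[9] D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005); arXiv:nlin/0506034.

[10] K. Yagasaki and S. Yamazoe, arXiv:2005.10317.

[11] D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008); arXiv:cond-mat/0610881.

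[12] T. Kapitula and J. Rubin, Nonlinearity **13**, 77 (2000).

[13] M. Kowalczyk, J. Mederski, and I. Miranda, arXiv:2610.24261.

[14] R. Garnier, Rend. Circ. Mat. Palermo **43**, 155 (1919).

[15] A. Ambrosetti and A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$* (Birkhäuser, Basel, 2006).

[16] X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).
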